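\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\barchi}{\overline{\chi}}
\newcommand{\topo}{\mathrm{top}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title[The functional equation for matroid zeta functions]{The functional equation for matroid zeta functions by inclusion--exclusion}
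\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jensen--Kutler--Usatine that the motivic zeta functions of a matroid are rational and satisfy a functional equation. Both statements follow by induction from one linear relation among the zeta functions of the restrictions of the matroid. We derive this relation from the definition, using only the greedy algorithm and the binomial theorem. The same relation also gives the Taylor expansion of the topological zeta function.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of the functional equation for the motivic zeta functions of a matroid. These power series were defined by Jensen, Kutler, and Usatine \cite{JKU}, and they extend the motivic Igusa zeta functions of hyperplane arrangements \cite{KU} to matroids that need not be realizable. The proof in \cite{JKU} imitates the geometric one, with matroid Poincar\'e duality \cite{AHK} standing in for Poincar\'e duality on a log resolution. We work with all subsets of the ground set instead of with flats. As a result, we need no Bergman fan, cohomology ring, or M\"obius function of a geometric lattice.

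Throughout, $M$ is a matroid of rank $r$ on a ground set $E$ with $n \geq 1$ elements. Loops and parallel elements are allowed.

\subsection{The motivic zeta functions}

For $w \in \Z^E$, write $|w| = \sum_{e \in E} w_e$ and
\[
	\wt_M(w) = \max_{\text{$B$ basis of $M$}} \, \sum_{e \in B} w_e.
\]
The bases attaining this maximum are the bases of a matroid $M_w$ on $E$, again of rank $r$. The characteristic polynomial of $M$ and its reduced form are
\[
	\chi_M(q) = \sum_{S \subseteq E} (-1)^{\# S} q^{r - \rk_M S}, \qquad \barchi_M(q) = \frac{\chi_M(q)}{q-1}.
\]

\begin{definition}[{\cite[Definition 1.1]{JKU}}]
\label{def:zeta}
The \textbf{motivic}, \textbf{local motivic}, and \textbf{reduced motivic zeta functions} of $M$ are the following elements of $\Z[q^{\pm 1}][[T]]$:
\begin{align*}
	Z_M(q,T) &= \sum_{w \in \Z_{\geq 0}^E} \chi_{M_w}(q)\, q^{-r - \wt_M(w)}\, T^{|w|},\\
	Z_M^0(q,T) &= \sum_{w \in \Z_{> 0}^E} \chi_{M_w}(q)\, q^{-r - \wt_M(w)}\, T^{|w|},\\
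	\overline{Z}_M(q,T) &= \sum_{w \in \Z^E,\ \min(w) = 0} \barchi_{M_w}(q)\, q^{-(r-1) - \wt_M(w)}\, T^{|w|}.
\end{align*}
\end{definition}

In \cite{JKU} the last sum is indexed by $\Z^E/\Z\bOne$, where $\bOne = (1, \dots, 1)$. We have represented each class by its member with minimum $0$. The first formula also makes sense for the empty matroid, where it gives $Z_{M|\emptyset} = 1$.

\subsection{Rationality and the functional equation}

Our goal is the following result.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{JKU}}]
\label{thm:main}
For every matroid $M$, the series $Z_M$, $Z_M^0$, and $\overline{Z}_M$ are rational functions of $q$ and $T$, and
\[
	\overline{Z}_M(q^{-1}, T^{-1}) = q^{r-1}\, \overline{Z}_M(q,T).
\]
\end{theorem}

We deduce it from a relation among the zeta functions of the restrictions $M|S$.

\begin{theorem}
\label{thm:recurrence}
For every matroid $M$,
\[
	\sum_{S \subseteq E} (-1)^{\# S} \left( q^{r} - T^{\# S} \right) Z_{M|S}(q,T) = 0.
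\]
\end{theorem}

The point is that each coefficient is a binomial, so inverting $q$ and $T$ only multiplies it by a monomial and a sign. Iterating the relation gives a formula in which every term satisfies the functional equation separately.

\begin{corollary}
\label{cor:chains}
For every matroid $M$,
\[
	Z_M(q,T) = \sum_{\emptyset = S_0 \subsetneq S_1 \subsetneq \dots \subsetneq S_k = E} (-1)^{n-k} \prod_{i=1}^k \frac{q^{\rk S_i} - T^{\# S_{i-1}}}{q^{\rk S_i} - T^{\# S_i}},
\]
where the sum is over chains of subsets of any length $k$.
\end{corollary}

The original proof of Theorem~\ref{thm:main} has three stages. First, the Ardila--Klivans description of the Bergman fan and of the matroids $M_w$ \cite{AK} turns $\overline{Z}_M$ into a sum over flags of flats. Next, M\"obius inversion on flags rewrites this sum in terms of Poincar\'e polynomials, which factor over minors. Finally, the factors are identified with Hilbert series using the Feichtner--Yuzvinsky basis \cite{FY}, and these are palindromic by \cite{AHK}. The last stage can now be replaced by an incidence algebra argument of Ferroni, Matherne, and Vecchi \cite{FMV}, but this leaves the first two in place. The proof below uses none of the three. Maglione and Voll \cite[Theorem A]{MV} proved a finer, multivariate reciprocity by $p$-adic integration, for arrangements in characteristic zero.

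Recurrences over the lattice of flats appear in \cite[Proposition 4.18]{Wyss} for arrangements and in \cite[Theorem 1.12]{JKU}, where the coefficients are characteristic polynomials of contractions. The closest precedents we know for Theorem~\ref{thm:recurrence} and Corollary~\ref{cor:chains} are due to Mengesha, Miranda, and Sun \cite[Section 3]{MMS}. Starting from the recurrence of \cite{JKU}, they obtain a recurrence and a flag formula of similar shape for the M\"obius transform of the topological zeta function. For graphs, sums over chains of arbitrary edge sets and their inversion symmetry were studied by Hausel, Letellier, and Rodriguez Villegas \cite[Section 7]{HLRV}.

We do not recover the Hilbert series formula or the building set formulas of \cite{JKU}, which are not needed for Theorem~\ref{thm:main}.

\subsection{The topological zeta function}

The topological zeta function $Z_M^\topo(s)$ of \cite{vdV, JKU} is a limit of $Z_M$ as $q \to 1$, recalled in Section~\ref{sec:top}. In this limit, Theorem~\ref{thm:recurrence} gives a short proof of a recent formula of Ferroni and Vecchi. Its first two terms are the Taylor coefficients found in \cite[Theorem 1.11]{JKU}.

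\begin{theorem}[{\cite[Master Theorem]{FV}}]
\label{thm:taylor}
If $M$ is loopless, then the Taylor expansion of $Z_M^\topo(s)$ at $s=0$ is
\[
	\sum_{m \geq 0} \ \sum_{(e_1, \dots, e_m) \in E^m} \ \prod_{j=1}^m \frac{-s}{\rk \{e_1, \dots, e_j\}} = 1 - ns + O(s^2).
\]
\end{theorem}

\section{Preliminaries}

In this section we record two standard facts about adding an indicator vector to a weight. For $S \subseteq E$, let $v_S \in \Z^E$ be the indicator vector of $S$.

\subsection{Adding the all-ones vector}

Every basis has $r$ elements, so
\begin{equation}
\label{eq:shift}
	M_{w + \bOne} = M_w, \qquad \wt_M(w + \bOne) = \wt_M(w) + r, \qquad |w + \bOne| = |w| + n.
\end{equation}
Replacing $w$ by $w + \bOne$ therefore multiplies a term of $Z_M$ by $q^{-r}T^n$. Each $w \in \Z_{\geq 0}^E$ is uniquely $w' + k\bOne$ with $\min(w') = 0$ and $k \geq 0$. Summing the geometric series in $k$, we obtain the relations of \cite[Section 3]{JKU}:
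\begin{equation}
\label{eq:three}
	Z_M^0 = q^{-r}T^n Z_M, \qquad \overline{Z}_M = \frac{1 - q^{-r}T^n}{1 - q^{-1}}\, Z_M.
\end{equation}

\subsection{The greedy algorithm}

Given an ordering $e_1, \dots, e_n$ of $E$, put $E_i = \{e_1, \dots, e_i\}$. Extending a basis of $M|E_{i-1}$ to a basis of $M|E_i$ for $i = 1, \dots, n$ produces the \textbf{greedy basis} of $M$. It has maximal weight for every $w$ with $w_{e_1} \geq \dots \geq w_{e_n}$ \cite{Edmonds}. Indeed, the weight of any basis $B$ is
\[
	r\, w_{e_n} + \sum_{i=1}^{n-1} (w_{e_i} - w_{e_{i+1}})\, \#(B \cap E_i),
\]
and the greedy basis attains all the bounds $\#(B \cap E_i) \leq \rk E_i$.

\begin{lemma}
\label{lem:greedy}
For $w \in \Z^E$ and $R \subseteq E$, we have $\wt_M(w + v_R) = \wt_M(w) + \rk_{M_w} R$.
\end{lemma}

\begin{proof}
Order $E$ by decreasing $w$, breaking ties in favor of elements of $R$. Because $w$ is integral, $w + v_R$ is also weakly decreasing in this order, so the greedy basis has maximal weight for both vectors. Hence $\wt_M(w + v_R)$ can be computed by maximizing over the bases $B$ of $M_w$ alone. Such a basis has $(w + v_R)$-weight $\wt_M(w) + \#(B \cap R)$, and the maximum of $\#(B \cap R)$ is $\rk_{M_w} R$.
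\end{proof}

\section{A recurrence relation over subsets}

In this section we prove Theorem~\ref{thm:recurrence}. For $u \in \Z_{\geq 0}^E$, set
\[
	a(u) = q^{-\wt_M(u)}\, T^{|u|}, \qquad \supp u = \{ e \in E \mid u_e > 0 \}.
\]
Only finitely many $u$ have a given value of $|u|$, so the sums below are well defined as formal Laurent series in $T$. We first remove the characteristic polynomials from Definition~\ref{def:zeta}.

\begin{proposition}
\label{prop:expansion}
For every $S \subseteq E$,
\[
	Z_{M|S}(q,T) = \sum_{u \in \Z_{\geq 0}^E,\ \supp u \subseteq S} (1 - T^{-1})^{\# \supp u}\, a(u).
\]
\end{proposition}

\begin{proof}
Suppose first that $S = E$. Expanding $\chi_{M_w}$ and applying Lemma~\ref{lem:greedy} gives
\[
	\chi_{M_w}(q)\, q^{-r - \wt_M(w)}\, T^{|w|} = \sum_{R \subseteq E} (-1)^{\# R}\, q^{-\wt_M(w + v_R)}\, T^{|w|} = \sum_{R \subseteq E} (-T^{-1})^{\# R}\, a(w + v_R).
\]
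Now sum over $w \in \Z_{\geq 0}^E$. A given $u \in \Z_{\geq 0}^E$ occurs as $w + v_R$ once for each $R \subseteq \supp u$, so the coefficient of $a(u)$ is $(1 - T^{-1})^{\# \supp u}$.

For general $S$, apply this to $M|S$. If $u \in \Z_{\geq 0}^E$ is supported in $S$, then $\wt_{M|S}(u|_S) = \wt_M(u)$, because both equal the largest weight of an independent subset of $S$. The case $S = \emptyset$ reads $1 = a(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Let $y$ be a variable. Multiply Proposition~\ref{prop:expansion} by $(-y)^{\# S}$ and sum over $S$. For fixed $u$, the sum over $S \supseteq \supp u$ is evaluated by the binomial theorem, and we get
\[
	\sum_{S \subseteq E} (-y)^{\# S} Z_{M|S} = \sum_{u \in \Z_{\geq 0}^E} (yT^{-1} - y)^{\# \supp u}\, (1-y)^{n - \# \supp u}\, a(u).
\]
At $y = T$, both factors in parentheses equal $1 - T$, so
\[
	\sum_{S \subseteq E} (-T)^{\# S} Z_{M|S} = (1-T)^n \sum_{u \in \Z_{\geq 0}^E} a(u).
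\]
At $y = 1$, only the vectors with full support contribute. These are the vectors $u + \bOne$ with $u \in \Z_{\geq 0}^E$, and $a(u + \bOne) = q^{-r}T^n a(u)$ by \eqref{eq:shift}. Thus
\[
	\sum_{S \subseteq E} (-1)^{\# S} Z_{M|S} = q^{-r} (1-T)^n \sum_{u \in \Z_{\geq 0}^E} a(u).
\]
The theorem follows by comparing the last two equations.
\end{proof}

\begin{remark}
Here is the meaning of the relation in the realizable case; it plays no part in the proof. Suppose that $M$ is realized by linear forms $f_e$ on $\F_q^r$, and let $\cO = \F_q[[t]]$. Then $Z_{M|S}(q,q^{-s})$ is the Igusa integral of $\prod_{e \in S} |f_e|^s$ over $\cO^r$. The alternating sum of the integrands is $\prod_{e \in E} (1 - |f_e|^s)$, which vanishes outside $t\cO^r$. Rescaling by $t$, as is usual for Igusa integrals of homogeneous polynomials, gives Theorem~\ref{thm:recurrence}.
\end{remark}

\section{Rationality and the functional equation}

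Since $n \geq 1$, the binomial $q^r - T^n$ is a unit in $\Z[q^{\pm 1}][[T]]$. We may therefore solve Theorem~\ref{thm:recurrence} for the term $S = E$:
\begin{equation}
\label{eq:solved}
	Z_M = \sum_{S \subsetneq E} (-1)^{n - \# S - 1}\, \frac{q^r - T^{\# S}}{q^r - T^n}\, Z_{M|S}.
\end{equation}
Iterating \eqref{eq:solved} proves Corollary~\ref{cor:chains}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on the size of the ground set that $Z_M$ is rational and
\begin{equation}
\label{eq:fe}
	Z_M(q^{-1}, T^{-1}) = T^n Z_M(q,T).
\end{equation}
Both claims hold for the empty matroid. For $n \geq 1$, rationality follows from \eqref{eq:solved} and the inductive hypothesis. Inverting $q$ and $T$ multiplies $Z_{M|S}$ by $T^{\# S}$ for $S \subsetneq E$, again by induction, while
\[
	\frac{q^{-r} - T^{-\# S}}{q^{-r} - T^{-n}} = T^{n - \# S}\, \frac{q^r - T^{\# S}}{q^r - T^n}.
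\]
So every term of \eqref{eq:solved} is multiplied by $T^n$, which proves \eqref{eq:fe}.

By \eqref{eq:three}, the series $Z_M^0$ and $\overline{Z}_M$ are rational as well, and
\[
	\overline{Z}_M(q^{-1}, T^{-1}) = \frac{1 - q^r T^{-n}}{1 - q}\, T^n Z_M(q,T) = \frac{q^r - T^n}{q-1}\, Z_M(q,T) = q^{r-1}\, \overline{Z}_M(q,T). \qedhere
\]
\end{proof}

\begin{remark}
Equation \eqref{eq:fe} has the form of the functional equation of Denef and Meuser \cite{DM} for the Igusa zeta function of a homogeneous polynomial of degree $n$.
\end{remark}

\section{The topological zeta function}
\label{sec:top}

In this section we prove Theorem~\ref{thm:taylor}. For real $s > 0$, set
\[
	Z_M^\topo(s) = \lim_{q \to 1} Z_M(q, q^{-s}).
\]
The $i$th factor in Corollary~\ref{cor:chains} tends to $(\rk S_i + s\, \# S_{i-1})/(\rk S_i + s\, \# S_i)$. Hence the limit exists and is a rational function of $s$, which is regular at $0$ when $M$ is loopless.

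In \cite{JKU}, the function $Z_M^\topo$ is defined as the image of $Z_M$ under a ring morphism given on generators by $q^{\pm 1} \mapsto 1$ and $(q-1)q^bT^a/(1 - q^bT^a) \mapsto 1/(as-b)$, for integers $a > 0$ and $b$. For irrational $s$, the limit takes the same values on these generators, so the two definitions agree.

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
Set $T = q^{-s}$ in Theorem~\ref{thm:recurrence}, divide by $q - 1$, and let $q \to 1$. This gives
\begin{equation}
\label{eq:top}
	\sum_{S \subseteq E} (-1)^{\# S} (r + s\, \# S)\, Z_{M|S}^\topo(s) = 0.
\end{equation}
For a word $\be = e_1 \cdots e_m$ in the alphabet $E$, let $c(\be) = \prod_{j=1}^m (-s/\rk\{e_1, \dots, e_j\})$. Let $W_S \in \Q[[s]]$ be the sum of $c(\be)$ over all words with letters in $S$, so that $W_\emptyset = 1$. By induction on $n$, it suffices to check that the $W_S$ satisfy \eqref{eq:top}.

Call a word \textbf{full} if it uses every element of $E$. The product $\# S \cdot W_S$ is the sum of $c(\be)$ over pairs $(\be, f)$ consisting of a word and a letter, both in $S$. By inclusion--exclusion,
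\[
	\sum_{S \subseteq E} (-1)^{n - \# S}\, W_S = \sum_{\be f \text{ full}} c(\be f), \qquad \sum_{S \subseteq E} (-1)^{n - \# S}\, \# S \cdot W_S = \sum_{\be f \text{ full}} c(\be),
\]
where in the first sum we have split off the last letter of each full word. When $\be f$ is full, we have $r\, c(\be f) + s\, c(\be) = 0$, and \eqref{eq:top} for the $W_S$ follows.
\end{proof}

\section{An example}

\begin{example}
Let $M = U_{2,3}$. By \eqref{eq:solved}, each one-element restriction has zeta function $z = (q-1)/(q-T)$, and each two-element restriction has zeta function $z^2$. Theorem~\ref{thm:recurrence} then gives
\[
	(q^2 - T^3) Z_M = (q^2 - 1) - 3(q^2 - T)z + 3(q^2 - T^2)z^2 = (q^2 - 2q + 2qT - T)\, z.
\]
By \eqref{eq:three},
\[
	\overline{Z}_M(q,T) = \frac{q^2 - 2q + 2qT - T}{q(q-T)},
\]
and inverting $q$ and $T$ multiplies this by $q$. The denominator $q^2 - T^2$, which the two-element subsets contribute to Corollary~\ref{cor:chains}, does not survive. In general, the formula over flags of flats in \cite[Theorem 3.1]{JKU} gives a shorter list of candidate poles than Corollary~\ref{cor:chains} does.
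\end{example}

\end{document}
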